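# Disjunctive Axioms and Networks: the Exact Scope of Avron's Thesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avron suggested in 1991 that the intermediate logics with cut-free hypersequent calculi are logics of concurrent computation. We prove an exact form of this thesis, converse included. Intuitionistic threads run over a network that decides who hears from whom. The logic of the network is generated by the types for which some team of threads always succeeds. The logics of oblivious networks, those that forget their past, are exactly the intermediate logics with a cut-free structural hypersequent calculus. The logics of arbitrary networks are exactly those axiomatizable without disjunction. Wait-free shared memory yields Gödel logic, whatever the shared objects. We also classify the complexity of type inhabitation for all finite structural hypersequent calculi over intuitionistic logic, and show that it is undecidable whether an axiom has such a calculus.

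## 1 Introduction

The Curry–Howard correspondence identifies intuitionistic proofs with functional programs [19]. A new axiom should then bring a new programming feature, and for classical logic the feature is control [17]. For the logics between intuitionistic and classical logic, the long-standing candidate is communication.

### Hypersequents and concurrency

A hypersequent is a list of sequents read disjunctively, and its structural rules move hypotheses from one sequent to another. Avron [7] saw in this a picture of processes exchanging data. He proposed the intermediate logics with cut-free hypersequent calculi as foundations for parallel λ-calculi. Danos and Krivine [13] read disjunctive tautologies as synchronization schemes. Aschieri, Ciabattoni and Genco built the calculi: first for Gödel logic [3], then for an infinite family of disjunctive axioms [4, 5], and then in a restricted form that enforces a given topology [6].

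In all this work the logic comes first, and the communication mechanism is read off from it. This leaves open whether the match is more than a translation. If we start from a model of concurrency chosen with no logic in mind, which logic does it have? Must that logic have a hypersequent calculus? Do any other intermediate logics have a concurrent meaning?

### From networks to logics

We answer these questions by fixing the programs and varying only the network. A thread explores an intuitionistic proof term against an environment that chooses which subterm to inspect. Threads may fork, and may pass each other the hypotheses they have been given. A team succeeds when one thread finishes.

Communication is controlled by an adversary, as in the round-based models of distributed computing [2, 10]. A *network* is an arbitrary set of behaviours of this adversary. It is *oblivious* [12] if the choices available in a round do not depend on the past. A formula is *live* if some team always succeeds on it, and the live formulas generate the *logic of the network*. We prove the following.

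1. **Avron's thesis and its converse** (Theorem 6.3). An intermediate logic is the logic of an oblivious network if and only if it has a cut-free structural hypersequent calculus.
2. **The limit of concurrency** (Theorem 6.8). An intermediate logic is the logic of some network if and only if it is axiomatizable without disjunction. So the logics of bounded depth, which lie beyond structural hypersequent rules, are logics of networks. The Kreisel–Putnam, Scott and Medvedev logics are not.
3. **Standard models** (Theorems 4.1 and 6.4). Gödel logic is exactly what can be done wait-free, with registers or with any stronger shared objects. For each axiom of [4], read literally as a delivery guarantee, the live formulas are exactly the theorems of its logic.
4. **Decision problems** (Theorems 7.2 and 7.3). Every intermediate logic with a finite structural hypersequent calculus is coNP-complete or PSPACE-complete, and the rules show which. Whether a given axiom has such a calculus is undecidable.

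In results 1 and 2 the network can be chosen so that its live formulas are exactly the theorems of the logic. These are results about the model of threads just described. We do not propose a new reduction system.

### Earlier work

Our threads are Lorenzen dialogues run in parallel, an idea due to Fermüller [15]. In his games the proponent invokes a synchronization rule tailored to a hypersequent rule. Here there is no such rule, each thread has only a local view, and the network need not come from a logic. This is what makes converse theorems possible.

Hirai [18] related a hypersequent λ-calculus for Gödel logic to typed wait-free protocols. Theorem 4.1 is a relative of his result, stated for arbitrary formulas and shared objects and without reference to a calculus.

We use the analysis of structural rules by Ciabattoni, Galatos and Terui [11]. Lauridsen [20] characterized the resulting logics algebraically and by frame conditions, and Lemma 2.4(a, b) is essentially his. Lemma 3.3 adapts Fine's selection of maximal points [16].

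Section 2 recalls axioms and frames, and Section 3 introduces threads. Section 4 treats wait-free memory as a case study. Section 5 defines networks, Section 6 proves the characterization theorems, and Section 7 deals with the subformula property and the decision problems.

## 2 Disjunctive Axioms and Frames

Formulas are built from variables and $\bot$ with $\wedge,\vee,\to$. We put $\neg A=A\to\bot$ and $\top=\neg\bot$. Empty conjunctions are $\top$, empty disjunctions are $\bot$, and $[n]=\{1,\dots,n\}$.

We write $\mathrm{IL}+X$ for the closure of intuitionistic logic and $X$ under substitution and modus ponens. Such a set is an *intermediate logic* if it does not contain $\bot$. A set of formulas is *consistent* if it is classically satisfiable. By Glivenko's theorem, this holds exactly when it does not entail $\bot$ intuitionistically.

A *frame* is a finite nonempty poset, and it is *rooted* if it has a least point. $\mathrm{Log}\,\mathcal K$ is the set of formulas valid in all frames of the class $\mathcal K$.

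**Definition 2.1 (Schemes).** A *scheme* of arity $n$ is a set $O$ of pairs $(J,i)$ with $\emptyset\ne J\subseteq[n]$ and $0\le i\le n$, called *outcomes*. Write $p_J=\bigwedge_{j\in J}p_j$. The *disjunctive axiom* of $O$ is
$$D_O=\bigvee_{i=1}^n\Big(N\wedge p_i\to\bigvee_{(J,i)\in O}p_J\Big),\qquad\text{where } N=\bigwedge_{(J,0)\in O}\neg p_J .$$
Write $\Gamma_J$ for the list of the $\Gamma_j$ with $j\in J$. The *rule* of $O$ is
$$\frac{\{\,G\mid\Gamma_J,\Lambda_i\Rightarrow\Pi_i\,\}_{(J,i)\in O,\ i\ge1}\qquad\{\,G\mid\Gamma_J\Rightarrow\ \}_{(J,0)\in O}}{G\mid\Gamma_1,\Lambda_1\Rightarrow\Pi_1\mid\dots\mid\Gamma_n,\Lambda_n\Rightarrow\Pi_n}.$$

The outcome $(J,i)$ says that process $i$ hears from every process in $J$. The outcome $(J,0)$ says that an outside observer does. Up to interderivability:

- excluded middle has the scheme $\{(\{1\},2)\}$;
- Gödel's axiom $(p\to q)\vee(q\to p)$ has the scheme $\{(\{1\},2),(\{2\},1)\}$;
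- weak excluded middle has the scheme $\{(\{1,2\},0)\}$.

The nontrivial axioms of [4] have schemes whose outcomes are of the form $(\{j\},i)$ with $i\ge1$. Such an outcome is present when the consequent of the $i$-th disjunct occurs in the antecedent of the $j$-th.

We use two published results.

**Theorem 2.2 ([11, 20]).** *For an intermediate logic $L$ the following are equivalent:*

- *$L$ has a cut-free calculus obtained by adding a set of structural rules to the hypersequent version of LJ;*
- *$L$ is axiomatized by formulas of the class $\mathcal P_3$ of [11];*
- *$L$ is axiomatized by a set of disjunctive axioms $D_O$.*

*In the last case the rules of the schemes $O$ form such a calculus.*

The completed rules of [11] may have several context variables in one component. Weakening and contraction merge them, which gives the form above. We call the logics of Theorem 2.2 *hypersequent logics*. The set of rules may be infinite.

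**Theorem 2.3 (McKay [21]; see [9]).** *An intermediate logic axiomatized by disjunction-free formulas is the logic of its finite rooted frames.*

These logics are also known as the cofinal subframe logics [9].

Let $w_1,\dots,w_n$ be points of a frame, not necessarily distinct. They *satisfy* an outcome $(J,i)$ with $i\ge1$ if $w_j\le w_i$ for all $j\in J$. They satisfy $(J,0)$ if $\{w_j:j\in J\}$ has an upper bound. A frame *meets* $O$ if each of its $n$-tuples satisfies some outcome of $O$.

**Lemma 2.4 (Inherit!).**

*(a) A frame that meets $O$ validates $D_O$. A rooted frame that validates $D_O$ meets $O$.*

*(b) Let $F$ meet $O$, let $Q\subseteq F$ contain all maximal points of $F$, and let $g:Q\to H$ be a monotone map onto a frame. Then $H$ meets $O$.*

*(c) If $Q\subseteq F$ contains all maximal points of $F$, then $Q$ validates every disjunction-free formula valid in $F$.*

*(d) $D_O$ is interderivable with a disjunction-free formula.*

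*Proof.* (a) Suppose that $D_O$ fails. Then there are points $w_i$ that force $N\wedge p_i$ and refute the $i$-th consequent. By persistence they satisfy no outcome. Conversely, suppose that $w_1,\dots,w_n$ satisfy no outcome, and make $p_j$ true exactly at the points $\ge w_j$. Then $N$ holds everywhere and $w_i$ refutes the $i$-th disjunct. So the root refutes $D_O$.

(b) Lift a tuple of $H$ to $Q$. The lifted tuple satisfies an outcome in $F$. Any upper bound involved can be taken maximal, hence in $Q$. Now apply $g$.

(c) Given a model on $Q$, make a variable true at $w\in F$ when it is true at all points of $Q$ above $w$. By induction, the same equivalence holds for every disjunction-free formula. The case of $\bot$ uses that every point lies below a point of $Q$. So a formula refuted in $Q$ is refuted in $F$.

(d) Replace each disjunction $B_1\vee\dots\vee B_k$, $k\geq 2$, by $\big(\bigwedge_l(B_l\to z)\big)\to z$, with a new variable $z$ each time. All disjunctions in $D_O$ occur positively, so the result follows from $D_O$. Substituting for each $z$ the original disjunction gives back a formula equivalent to $D_O$. ∎

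By (d) and Theorem 2.3, every hypersequent logic is the logic of its finite rooted frames.

## 3 Threads

The *position* of a thread is a pair $(\Gamma,C)$, where $\Gamma$ is a finite set of *hypotheses* and $C$ is the *goal*. The thread chooses a *move* from Table 1, and the environment chooses one of the premises of that move as the next position. A thread *finishes* when it makes the move without premises.

| Move | Available when | Premises | Term |
|---|---|---|---|
| ax | $C\in\Gamma$ or $\bot\in\Gamma$ | none | $x$ or $x\,\mathsf{efq}$ |
| $\wedge$R | $C=A\wedge B$ | $(\Gamma,A)$; $(\Gamma,B)$ | $\langle t,u\rangle$ |
| $\vee$R$_i$ | $C=A_0\vee A_1$ | $(\Gamma,A_i)$ | $\iota_i(t)$ |
| $\to$R | $C=A\to B$ | $(\Gamma\cup\{A\},B)$ | $\lambda x\,t$ |
| $\wedge$L | $A\wedge B\in\Gamma$ | $(\Gamma\cup\{A,B\},C)$ | let $\langle y,z\rangle=x$ in $t$ |
| $\vee$L | $A\vee B\in\Gamma$ | $(\Gamma\cup\{A\},C)$; $(\Gamma\cup\{B\},C)$ | $x\,[y.t,\,z.u]$ |
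| $\to$L | $A\to B\in\Gamma$ | $(\Gamma,A)$; $(\Gamma\cup\{B\},C)$ | let $y=x\,t$ in $u$ |

*Table 1. Moves and their proof terms.*

These are the rules of a standard cut-free calculus for IL. An isolated thread can therefore force a finish from $(\Gamma,C)$ exactly when $\Gamma$ entails $C$ intuitionistically, and its strategy is then a proof term.

Communication will add one ability: a thread that hears from another acquires its hypotheses. A hypothesis is a variable supplied by the environment, possibly of higher type, and the receiver may use it outside its original scope. This is the counterpart of code mobility in [4].

Fix a formula $\varphi$, and let $\Sigma$ consist of $\bot$ and the subformulas of $\varphi$. All positions reached from $(\emptyset,\varphi)$ stay within $\Sigma$.

In a Kripke model, a position $(\Gamma,C)$ is *located* at $w$ if $\Gamma$ holds at $w$ and $C$ fails at $w$.

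**Lemma 3.1 (Defend!).** *If a position is located at $w$, every move available in it has a premise located at some $v\ge w$. In particular, ax is not available.*

*Proof.* For $\to$R take $v\ge w$ where $A$ holds and $B$ fails. In all other cases take $v=w$. For $\wedge$R choose a false conjunct, and for $\vee$L a true disjunct. For $\to$L choose the first premise if $A$ fails at $w$, and the second otherwise. The moves $\vee$R and $\wedge$L need no choice. ∎

We also need the converse: an environment that can go on answering has a countermodel.

**Definition 3.2 (Defence).** A *defence* is a frame $P$ with sets $\Gamma_w,\Delta_w\subseteq\Sigma$, for $w\in P$, such that:

- $w\le v$ implies $\Gamma_w\subseteq\Gamma_v$;
- if $C\in\Delta_w$, every move available in $(\Gamma_w,C)$ has a premise $(\Gamma',C')$ with $\Gamma'\subseteq\Gamma_v$ and $C'\in\Delta_v$ for some $v\ge w$.

Its *goals* are the members of the sets $\Delta_w$. Its *core* $P'$ is the set of points that are maximal in $\{v:C\in\Delta_v\}$ for some goal $C$.

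**Lemma 3.3 (Refute!).** *Let $P'$ be the core of a defence, and let $H$ be a frame containing $P'$ as a subposet. Suppose that each $u\in H\setminus P'$ is maximal in $H$, and that $\bigcup\{\Gamma_w:w\in P',\ w<u\}$ is consistent for each such $u$. Then no goal of the defence is valid in $H$.*

*Proof.* Make $p$ true at $w\in P'$ when $p\in\Gamma_w$. At $u\in H\setminus P'$ use a classical valuation that satisfies the union in the statement. This valuation on $H$ is monotone, and forcing at each such $u$ is classical. We prove two claims by simultaneous induction on $A$:

1. if $w\in P'$ and $A\in\Gamma_w$, then $A$ holds at $w$;
2. if $v\in P$ and $A\in\Delta_v$, then $A$ fails at some point of $P'$ that is $\ge v$.

*Claim 1.* Let $w$ be maximal for the goal $C$. If the defence answers a move in $(\Gamma_w,C)$ by a premise with goal $C$, maximality forces it to stay at $w$. Hence $\Gamma_w$ contains both conjuncts of each of its conjunctions and one disjunct of each of its disjunctions. Also $\bot\notin\Gamma_w$, since ax has no premise. This settles all cases except implication.

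Let $A=B\to B'$ and let $u\ge w$ in $H$. If $u\notin P'$, then $A$ holds at $u$ by the choice of the valuation. If $u\in P'$, then $A\in\Gamma_u$, and we consider the answer to $\to$L at $u$, for a goal for which $u$ is maximal. Either $B'\in\Gamma_u$, and $B'$ holds at $u$ by Claim 1, or $B\in\Delta_v$ for some $v\ge u$, and $B$ fails at $u$ by Claim 2 and persistence. So $A$ holds at $w$.

*Claim 2.* Choose $u\ge v$ maximal with $A\in\Delta_u$. Then $u\in P'$, and we show that $A$ fails at $u$.

- A variable $A$ is not in $\Gamma_u$, because ax is not available. The formula $\bot$ fails everywhere.
- For a conjunction or a disjunction, the answers to the right rules and Claim 2 show that one conjunct, respectively each disjunct, fails above $u$, and hence at $u$.
- For $A=B\to B'$, the answer to $\to$R gives $u'\ge u$ with $B\in\Gamma_{u'}$ and $B'\in\Delta_{u'}$. By Claim 2, $B'$ fails at some $u''\ge u'$ in $P'$. By Claim 1, $B$ holds at $u''$. ∎

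Our teams will consist of threads that each bet on which sets of hypotheses will occur.

**Definition 3.4 (Plans).** A *plan* is a nonempty family $\mathcal W$ of subsets of $\Sigma$, ordered by inclusion. Ranks of positions $(\Gamma,C)$ with $\Gamma\in\mathcal W$ and $C\in\Sigma$ are defined inductively, no position having rank $0$. A position has rank at most $r+1$ if it has a move with the following property: for every premise $(\Gamma',C')$ and every $\Gamma''\in\mathcal W$ containing $\Gamma'$, the position $(\Gamma'',C')$ has rank at most $r$.

The plan is *good* if $(\Gamma,\varphi)$ has a rank for every $\Gamma\in\mathcal W$. A thread *follows* a good plan if it moves only when its set of hypotheses belongs to $\mathcal W$, and then makes a move witnessing the least rank of its position.

**Lemma 3.5 (Plan!).**

*(a) If $\mathcal W$ is not good, it carries a defence with goal $\varphi$ in which the point $\Gamma\in\mathcal W$ has the hypotheses $\Gamma$.*

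*(b) Let a thread start in $(\emptyset,\varphi)$ and follow a good plan $\mathcal W$, while its hypotheses may be enlarged within $\Sigma$ at any time. Until it finishes, it has a move to make whenever its set of hypotheses is in $\mathcal W$. It makes only finitely many moves.*

*Proof.* (a) Let $\Delta_\Gamma$ be the set of $C$ such that $(\Gamma,C)$ has no rank. There are finitely many positions, so the condition in Definition 3.2 says exactly that no move gives a rank to such a position.

(b) Before the first move the goal is $\varphi$, so any position with hypotheses in $\mathcal W$ has a rank. After each move the hypotheses contain those of the chosen premise. Hence any later position with hypotheses in $\mathcal W$ has a smaller rank, until the next move. ∎

## 4 Case study: wait-free memory and Gödel logic

Gödel logic $\mathsf G$ is the logic of the finite chains [14]. We show that it is also the logic of wait-free computation.

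Consider finitely many threads, all starting in $(\emptyset,\varphi)$, whose steps are interleaved by a scheduler. A step is a move or an atomic operation on shared memory. The memory may contain arbitrary objects, such as registers or compare-and-swap cells. It may give a thread any hypothesis that some thread held at the time of an earlier operation, and it gives no other hypotheses.

A thread halts by finishing or by giving up. A protocol is *wait-free* if no thread ever takes infinitely many steps. It *solves* $\varphi$ if some thread finishes in every execution in which all threads halt.

For example, two threads solve $(p\to q)\vee(q\to p)$. They choose different disjuncts, write the hypothesis they are given, and then read each other's register. At least one of them finds the other's hypothesis there.

**Theorem 4.1.** *The following are equivalent:*

1. *$\varphi\in\mathsf G$;*
2. *a wait-free protocol with read/write registers solves $\varphi$;*
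3. *a wait-free protocol with arbitrary shared objects solves $\varphi$.*

*Proof.* (1 ⇒ 2). Every maximal chain $\mathcal C$ of subsets of $\Sigma$ is a good plan. Otherwise Lemmas 3.5(a) and 3.3, with $H$ equal to the core, would refute $\varphi$ on a chain.

Take one thread for each $\mathcal C$. Atomic snapshots can be implemented wait-free from registers [1], so we may use them. The thread for $\mathcal C$ repeats the following steps.

- Write the current hypotheses to its own register.
- Take a snapshot, and adopt the union of all registers as its set of hypotheses.
- If this set is not in $\mathcal C$, give up. Otherwise make the move prescribed by $\mathcal C$.

The protocol is wait-free by Lemma 3.5(b). Registers only grow, so the unions obtained in all snapshots of one execution form a chain. Extend it to a maximal chain $\mathcal C$. The thread for $\mathcal C$ never gives up, so it finishes.

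(2 ⇒ 3) is immediate.

(3 ⇒ 1). Suppose that $\varphi$ fails at the least point of a model on a finite chain, and locate all threads there. The environment answers moves as in Lemma 3.1. The scheduler always runs a thread whose location is least among the threads that have not halted.

This least location never decreases. Everything held at an earlier memory operation is therefore true at the location of the running thread, and memory operations keep its position located. So no thread finishes. By wait-freedom all threads halt, and the protocol does not solve $\varphi$. ∎

## 5 General case: networks

**Definition 5.1 (Patterns).** A *pattern* on $[n]$ consists of a reflexive directed graph on $[n]$ and a family of subsets of $[n]$, called the *observed* sets. An edge from $x$ to $y$ means that $y$ *hears* $x$.

**Definition 5.2 (Runs).** A *run* for $\varphi$ starts with one thread in position $(\emptyset,\varphi)$ and proceeds in rounds $0,1,2,\dots$. Each round has three phases.

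1. *Fork.* Each thread creates finitely many children, possibly none. A child inherits the position and the history of its parent, and knows its index among its siblings. New threads take the next unused numbers, in order of parent and index.
2. *Move.* Each thread makes finitely many moves, possibly none.
3. *Communicate.* A pattern on the current threads is chosen. If $y$ hears $x$, then $y$ receives the history and the hypotheses that $x$ had at the end of phase 2.

A *protocol* prescribes the forks and moves of each thread as an arbitrary function of that thread's history. It is *static* if it forks only in round $0$.

A run *fails* if no thread ever finishes and, in every round, the hypotheses of each observed set are jointly consistent.

An observer can be viewed as a process of type $\bot$ that starts from the hypotheses it has collected. It can finish exactly when they are inconsistent. Observers account for the premises with empty succedent in hypersequent rules, and they are not needed for the axioms of [4].

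**Definition 5.3 (Networks and their logics).** The *trace* of a run records, round by round, the parents of the new threads and the pattern. A *network* $\mathcal N$ is any set of traces. A formula is *live* on $\mathcal N$ if it has a protocol with no failing run whose trace is in $\mathcal N$. We write $\mathrm{Live}(\mathcal N)$ for the set of live formulas, and put
$$L(\mathcal N)=\mathrm{IL}+\mathrm{Live}(\mathcal N).$$

A network is *oblivious* if there are nonempty sets $\mathcal G_n$ of patterns on $[n]$ such that its traces are those that use a pattern of $\mathcal G_n$ in every round with $n$ threads.

We assume no symmetry, fairness or computability. With static protocols and no observers, oblivious networks are the usual oblivious message adversaries.

Let $a:[n]\to F$ be a map into a frame. A pattern *fits* $a$ if $a(x)\le a(y)$ whenever $y$ hears $x$, and the image of each observed set has an upper bound.

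In the pattern *induced* by $a$, the thread $y$ hears $x$ exactly when $a(x)\le a(y)$. Its observed sets are the sets $\{x:a(x)\le u\}$ for $u$ maximal in $F$. This pattern fits $a$.

A sequence of maps $a_t$, from the threads of round $t$ to $F$, is *ascending* if $a_{t+1}(y)\ge a_t(x)$ whenever $y$ is $x$ or is a child created by $x$ in round $t+1$.

**Lemma 5.4 (Starve!).** *Suppose that $\varphi$ is not valid in $F$, and that for every map $a:[n]\to F$ a pattern that fits $a$ has been selected. Then every protocol for $\varphi$ has a failing run whose patterns are those selected for an ascending sequence of maps.*

*Proof.* Take a model on $F$ and locate the first thread at a point where $\varphi$ fails. Children start at the location of their parent, and moves are answered as in Lemma 3.1. In phase 3 use the pattern selected for the current locations.

A thread hears only from locations below or equal to its own, so its position stays located. Hence no thread finishes. The hypotheses of an observed set all hold at an upper bound of its locations, so they are consistent. ∎

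## 6 The Characterization Theorems

### 6.1 Oblivious networks

The idea is that an oblivious network has a natural class of frames: those in which it can always respect the locations of the threads. Every other frame yields a delivery guarantee, and that guarantee is a disjunctive axiom.

For an oblivious network $\mathcal N$, let $\mathcal K(\mathcal N)$ be the class of frames $F$ such that, for all $n$, every map $a:[n]\to F$ is fitted by some pattern of $\mathcal G_n$. This class contains the one-point frame.

**Proposition 6.1 (Axiomatize!).** *If $\mathcal N$ is oblivious, then $L(\mathcal N)=\mathrm{Log}\,\mathcal K(\mathcal N)$, and this is a hypersequent logic.*

*Proof.* By Lemma 5.4, every live formula is valid in $\mathcal K(\mathcal N)$. So $L(\mathcal N)\subseteq\mathrm{Log}\,\mathcal K(\mathcal N)$.

Call $a:[n]\to F$ *blocked* if no pattern of $\mathcal G_n$ fits it. For a blocked $a$, define the scheme
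$$O_a=\{(\{j\},i): a(j)\not\le a(i)\}\ \cup\ \{(J,0): a(J)\text{ has no upper bound}\}.$$

We claim that $D_{O_a}$ is live. In round $0$, fork so that there are exactly $n$ threads. Thread $i$ selects the $i$-th disjunct and obtains the hypotheses $N$ and $p_i$. The pattern of this round does not fit $a$, so one of two things happens.

- Some $i$ hears some $j$ with $a(j)\not\le a(i)$. Then $i$ receives $p_j$, which is a disjunct of its goal, and it finishes in the next round.
- Some observed set $J$ has no upper bound under $a$. Its hypotheses include $N$ and every $p_j$ with $j\in J$, so they are inconsistent.

This proves the claim. Let $L_0$ be IL plus the axioms $D_{O_a}$ for all blocked $a$. Then $L_0\subseteq L(\mathcal N)$.

Suppose that a rooted frame $F$ is not in $\mathcal K(\mathcal N)$. Then some $a:[n]\to F$ is blocked. The tuple $a(1),\dots,a(n)$ satisfies no outcome of $O_a$, so $F$ refutes $D_{O_a}$ by Lemma 2.4(a). Thus all rooted frames of $L_0$ lie in $\mathcal K(\mathcal N)$. Since $L_0$ is the logic of these frames, $\mathrm{Log}\,\mathcal K(\mathcal N)\subseteq L_0$. The three logics therefore coincide. ∎

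For the other direction we must build a team for each theorem, although no thread knows what the others have been told. We give every plan to some thread. The sets of hypotheses on which the team gets stuck then form a plan themselves, and the thread that follows this plan cannot be stuck.

**Proposition 6.2 (Diagonalize!).** *Let $L$ be a hypersequent logic. Let $\mathcal N$ be the oblivious network whose patterns are those induced by maps into rooted frames of $L$. Then $\mathrm{Live}(\mathcal N)=L$, and static protocols suffice.*

*Proof.* Live formulas belong to $L$ by Lemma 5.4 and the completeness of $L$ for its finite rooted frames.

Let $\varphi\in L$. Use one thread for each plan. The thread follows its plan, making at most one move per round, if the plan is good. Otherwise it never moves.

Suppose that a run with trace in $\mathcal N$ fails. By Lemma 3.5(b) and the finiteness of $\Sigma$, it has a *quiet* round, in which no thread moves and no set of hypotheses grows. Let $\Gamma_x$ be the set of hypotheses of thread $x$ in that round, and let $\mathcal W$ be the family of all the $\Gamma_x$.

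The plan $\mathcal W$ is not good. If it were, the thread assigned to it would have its set of hypotheses in $\mathcal W$, and would move. So by Lemma 3.5(a), $\mathcal W$ carries a defence with goal $\varphi$. Let $\mathcal W'$ be its core.

The pattern of the quiet round is induced by a map $b$ into a rooted frame $F$ of $L$. Since the round is quiet, $b(x)\le b(y)$ implies $\Gamma_x\subseteq\Gamma_y$. Since the run fails, the set
$$U_u=\bigcup\{\Gamma_x:b(x)\le u\}$$
is consistent for every maximal $u\in F$.

Put $Q=\{b(x):\Gamma_x\in\mathcal W'\}$, and let $T$ be the set of maximal points of $F$ outside $Q$. Form a frame $H$ by adding the elements of $T$ to $\mathcal W'$ as new maximal points, with $\Gamma<u$ exactly when $\Gamma\subseteq U_u$. By Lemma 3.3, $\varphi$ is not valid in $H$.

Define $g:Q\cup T\to H$ by $g(b(x))=\Gamma_x$ on $Q$ and $g(u)=u$ on $T$. This map is well defined, monotone and onto, and its domain contains all maximal points of $F$. By Lemma 2.4(a, b), $H$ validates the disjunctive axioms of $L$. This contradicts $\varphi\in L$. ∎

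The two propositions give the exact form of Avron's thesis.

**Theorem 6.3.** *For an intermediate logic $L$ the following are equivalent:*

1. *$L$ has a cut-free structural hypersequent calculus;*
2. *$L=L(\mathcal N)$ for some oblivious network $\mathcal N$;*
3. *$L=\mathrm{Live}(\mathcal N)$ for some oblivious network $\mathcal N$ on which static protocols suffice.*

For many familiar networks, the live formulas are already closed under deduction. Call an oblivious network *uniform* if it has no observed sets and satisfies the following condition. For every injection $f:[k]\to[n]$ and every $G\in\mathcal G_n$, there is $G'\in\mathcal G_k$ that has an edge from $x$ to $y$ only if $G$ has a path from $f(x)$ to $f(y)$. Informally, the guarantees given to $k$ threads hold for any $k$ threads of a larger team.

**Theorem 6.4.** *If $\mathcal N$ is uniform, then $\mathrm{Live}(\mathcal N)=L(\mathcal N)=\mathrm{Log}\,\mathcal K(\mathcal N)$, and static protocols suffice.*

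*Proof.* By Proposition 6.1 it is enough to show that each $\varphi\in\mathrm{Log}\,\mathcal K(\mathcal N)$ is live. There are finitely many plans for $\varphi$. Choose $m\ge1$ so that each plan that, as a frame, is outside $\mathcal K(\mathcal N)$ is the target of a blocked map defined on some $[k]$ with $k\le m$.

Use the protocol of Proposition 6.2 with $m\,2^{|\Sigma|}$ threads for each plan.A failing run has a quiet round. Let $\mathcal W$ be the family of sets held in that round by at least $m$ threads. It is nonempty by the pigeonhole principle.

We claim that $\mathcal W\in\mathcal K(\mathcal N)$. Otherwise take a blocked $a:[k]\to\mathcal W$ with $k\le m$, and an injection $f$ such that thread $f(x)$ holds $a(x)$. In the quiet round, hypotheses increase along the paths of the pattern. Uniformity then gives a pattern of $\mathcal G_k$ that fits $a$, which is a contradiction.

There are no observed sets, so all subframes of $\mathcal W$ also lie in $\mathcal K(\mathcal N)$. By Lemmas 3.5(a) and 3.3, $\mathcal W$ is good. Among the threads assigned to $\mathcal W$, at least $m$ hold the same set. That set belongs to $\mathcal W$, so these threads move. This contradicts the choice of the round. ∎

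Table 2 lists some uniform networks.

| Guarantee in each round | Frames | Live formulas |
|---|---|---|
| none | all | IL |
| of any two threads, one hears the other | chains | $\mathsf G$ |
| of any $k+1$ threads, one hears another | width at most $k$ | logic of width $k$ |
| at most $k$ strongly connected components | at most $k$ points | logic of frames of size at most $k$ |
| the second and fourth guarantees together | chains of at most $k$ points | $(k+1)$-valued Gödel logic |
| all but at most $t$ threads are heard by everybody | one point | classical logic |

*Table 2. Uniform networks and their logics.*

**Corollary 6.5.** *Let $\mathcal O$ be a set of nonempty schemes with no outcome of the form $(J,0)$, such as the schemes of the axioms of [4]. Let $\mathcal N$ be the oblivious network without observers that allows a graph when every tuple of threads realizes an outcome of each $O\in\mathcal O$ of its arity. Then*
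$$\mathrm{Live}(\mathcal N)=\mathrm{IL}+\{D_O:O\in\mathcal O\}.$$

Here tuples may have repetitions, and $x_1,\dots,x_n$ *realize* $(J,i)$ if $x_i$ hears $x_j$ for every $j\in J$.

*Proof.* Complete graphs are allowed, and induced subgraphs of allowed graphs are allowed. So $\mathcal N$ is uniform.

If $F$ meets all the schemes, the graph induced by any map into $F$ is allowed. Conversely, a tuple in $F$ that is fitted by an allowed graph satisfies an outcome. Hence $\mathcal K(\mathcal N)$ is the class of frames that meet all the schemes. Apply Theorem 6.4, Lemma 2.4(a, d) and Theorem 2.3. ∎

### 6.2 Arbitrary networks

We now drop all assumptions on the network. One restriction on its logic remains: a thread uses a disjunction only in relation to its current goal, and there are finitely many possible goals. The proof expresses this with the usual device of naming subformulas by new variables.

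**Proposition 6.6 (Encode!).** *For every $\varphi$ there is a disjunction-free formula $\varphi^\circ$ such that $\varphi\in\mathrm{IL}+\varphi^\circ$, and $\varphi^\circ$ is live on every network on which $\varphi$ is live.*

*Proof.* Take a new variable $x_A$ for each $A\in\Sigma\setminus\{\bot\}$, and put $x_\bot=\bot$. Let $\Theta$ contain the following formulas, for all $C,E\in\Sigma$ of the indicated shapes.

| Move | Shape | Formula in $\Theta$ |
|---|---|---|
| $\wedge$R | $C=A\wedge B$ | $x_A\wedge x_B\to x_C$ |
| $\vee$R$_i$ | $C=A_0\vee A_1$ | $x_{A_i}\to x_C$ |
| $\to$R | $C=A\to B$ | $(x_A\to x_B)\to x_C$ |
| $\wedge$L | $E=A\wedge B$ | $x_E\wedge(x_A\wedge x_B\to x_C)\to x_C$ |
| $\vee$L | $E=A\vee B$ | $x_E\wedge(x_A\to x_C)\wedge(x_B\to x_C)\to x_C$ |
| $\to$L | $E=A\to B$ | $x_E\wedge x_A\wedge(x_B\to x_C)\to x_C$ |

Put $\varphi^\circ=\bigwedge\Theta\to x_\varphi$. Substituting $A$ for each $x_A$ turns every member of $\Theta$ into a theorem of IL. Hence $\varphi\in\mathrm{IL}+\varphi^\circ$.

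Say that a position *represents* $(\Gamma,C)$ if its goal is $x_C$ and its hypotheses include $\Theta$ and all $x_A$ with $A\in\Gamma$. From $(\emptyset,\varphi^\circ)$, the moves $\to$R and $\wedge$L reach a position that represents $(\emptyset,\varphi)$.

The move ax is simulated by ax. To simulate any other move, apply $\to$L to its formula in $\Theta$.

- If the environment supplies $x_C$, finish.
- Otherwise the goal is the antecedent of that formula. Split it by $\wedge$R. If the environment chooses $x_E$, finish.
- For any other choice, apply $\to$R and $\wedge$L as needed. The new position represents a premise of the simulated move.

Given a protocol for $\varphi$, let the threads for $\varphi^\circ$ simulate it in this way, with the same forks. Each simulated move takes finitely many moves within the same round. Communication preserves representation, and transmits the histories from which the simulated histories are computed.

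If $\Gamma\subseteq\Sigma$ is inconsistent, an isolated thread can force a finish from $(\Gamma,\bot)$. By the simulation, it can then do so from $(\Theta\cup\{x_A:A\in\Gamma\},\bot)$, so this set of hypotheses is inconsistent as well. Thus an observed set that is inconsistent in the simulated run is inconsistent in the real one.

A failing run of the new protocol therefore yields a failing run of the old one with the same trace. ∎

**Proposition 6.7 (Fork!).** *Let $L$ be an intermediate logic axiomatized by disjunction-free formulas. Let $\mathcal N$ consist of the traces whose patterns are induced by an ascending sequence of maps into a single rooted frame of $L$. Then $\mathrm{Live}(\mathcal N)=L$.*

*Proof.* Live formulas belong to $L$ by Lemma 5.4 and Theorem 2.3.

Let $\varphi\in L$, and use the following protocol. In every round, each thread forks one child for each move available in its position. The child makes that move, and the parent makes none.

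Suppose that a run fails and that its patterns are induced by an ascending sequence of maps into a rooted frame $F$ of $L$. Since $F$ and $\Sigma$ are finite, each thread $x$ eventually has a constant location $w_x$, set of hypotheses $\Gamma_x$ and goal $C_x$. If $w_x\le w_y$, then $y$ hears $x$ in all late rounds, so $\Gamma_x\subseteq\Gamma_y$.

Let $P$ be the subposet of $F$ formed by the points $w_x$. We may define
$$\Gamma_{w_x}=\Gamma_x,\qquad \Delta_w=\{C_x:w_x=w\}.$$
The first thread never moves, so $\varphi$ belongs to one of the sets $\Delta_w$.

This is a defence. Indeed, take any move available in $(\Gamma_x,C_x)$. After $x$ has stabilized, it forks a child $y$ that makes this move, and the environment chooses a premise $(\Gamma',C')$. Then $w_y\ge w_x$, $\Gamma'\subseteq\Gamma_y$ and $C_y=C'$.

Let $u$ be maximal in $F$. Choose one thread for each point of $P$ below or equal to $u$. In a late round these finitely many threads have stabilized and belong to one observed set. So the union of their sets of hypotheses is consistent.

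Let $H$ be the subposet of $F$ formed by the core of the defence and the maximal points of $F$. By Lemma 3.3, $\varphi$ is not valid in $H$. By Lemma 2.4(c), $H$ validates $L$. This is a contradiction. ∎

**Theorem 6.8.** *For an intermediate logic $L$ the following are equivalent:*

1. *$L$ is axiomatizable by disjunction-free formulas;*
2. *$L=L(\mathcal N)$ for some network $\mathcal N$;*
3. *$L=\mathrm{Live}(\mathcal N)$ for some network $\mathcal N$.*

*Proof.* Proposition 6.7 gives (1 ⇒ 3), and (3 ⇒ 2) is immediate. Proposition 6.6 shows that $L(\mathcal N)=\mathrm{IL}+\{\varphi^\circ:\varphi\in\mathrm{Live}(\mathcal N)\}$, which gives (2 ⇒ 1). ∎

**Example 6.9 (Memory matters).** The logic $\mathsf{Bd}_2$ of frames of depth at most two is axiomatizable without disjunction [9]. Its network has a hub and finitely many sites. A thread may leave the hub once, for a site where it then stays, and children start where their parent is. Everybody hears the hub, and threads at the same site hear one another.

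No oblivious network has this logic. The frame with a root and two maximal points validates $\mathsf{Bd}_2$ and maps monotonically onto the three-element chain, which does not. By Lemma 2.4(b), $\mathsf{Bd}_2$ is not a hypersequent logic, as was known [20].

**Example 6.10 (Logics of no network).** An intermediate logic with the disjunction property has the same disjunction-free theorems as IL, by a theorem of Minari and Zakharyaschev [9, Ch. 15]. So no proper extension of IL with that property is the logic of a network. This excludes the Kreisel–Putnam, Scott, Gabbay–de Jongh and Medvedev logics.

## 7 The Subformula Property and Type Inhabitation

The moves of Table 1 introduce only subformulas. To allow β-redexes, add a *cut* move. It is available in any position $(\Gamma,C)$ for any formula $A$, its premises are $(\Gamma,A)$ and $(\Gamma\cup\{A\},C)$, and its term is $(\lambda x\,u)\,t$.

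**Corollary 7.1 (Subformula Property).** *On the networks of Propositions 6.2 and 6.7, and on all uniform networks, a formula that is live with cuts is live without them.*

*Proof.* Lemma 3.1 holds for cut: choose the premise according to whether $A$ holds at the current location. So Lemma 5.4 holds too, and a formula that is live with cuts belongs to the logic of the network. On these networks every formula of that logic is live without cuts. ∎

For hypersequent logics the resulting programs have a simple shape. A thread that follows a plan unfolds into a finite term built from the constructs of Table 1 and an input guard, which waits for one of finitely many sets of hypotheses. The whole program is one parallel composition of such terms, with no nested parallelism and no creation of channels. The price is size, since our teams are doubly exponential in $|\varphi|$. Deciding whether a live program exists is much cheaper.

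Call the outcomes $(\{i\},i)$ and $(\{i\},0)$ *trivial*. Every frame meets a scheme with a trivial outcome, so its axiom belongs to IL and can be discarded.

**Theorem 7.2.** *Let $L$ be an intermediate logic axiomatized by finitely many $D_O$ without trivial outcomes. If one of the schemes has no outcome of the form $(J,0)$, then $L$ is coNP-complete. Otherwise $L$ is PSPACE-complete.*

*Proof.* With no schemes, $L=\mathrm{IL}$ is PSPACE-complete [22]. Otherwise let $n$ be the largest arity.

Call $\Gamma\subseteq\Sigma$ a *type* if $\bot\notin\Gamma$ and the following hold for the formulas of $\Sigma$:

- membership in $\Gamma$ respects the truth tables of $\wedge$ and $\vee$;
- $\Gamma$ is closed under modus ponens;
- $B\in\Gamma$ implies $A\to B\in\Gamma$.

A *system* is a family of types with the following property. Whenever $\Gamma$ is a member and $A\to B\in\Sigma\setminus\Gamma$, some member $\Gamma'\supseteq\Gamma$ contains $A$ but not $B$. In a system ordered by inclusion, with the evident valuation, forcing coincides with membership for the formulas of $\Sigma$.

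The types of the points of a finite model form a system that is a monotone image of its frame. So by Lemma 2.4, $\varphi\notin L$ exactly when some system meets all the schemes and has a type that omits $\varphi$.

*The coNP case.* If a scheme has no outcome $(J,0)$, a frame that meets it has no antichain of size $n$. Distinct types of equal cardinality are incomparable, so the system has fewer than $n(|\Sigma|+1)$ members. It can be guessed and checked in polynomial time. Hardness follows from Glivenko's theorem.

*The PSPACE upper bound.* Distinct maximal points satisfy no nontrivial outcome, so the system has fewer than $n$ maximal types. Guess their set $M$. For $Z\subseteq\Sigma$ with $|Z|\le n^2$, define the *$Z$-profile* of a type $\Gamma$ as
$$\big(\Gamma\cap Z,\ \{\mu\in M:\Gamma\subseteq\mu\}\big).$$
For each $Z$, guess a set of *allowed* $Z$-profiles. This is polynomially much information.

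Check that, for each $Z$ and each scheme, every tuple of allowed $Z$-profiles satisfies an outcome. In this check, $\le$ is read as inclusion of first components. Having an upper bound is read as having a common element in the second components. The profiles of a system that meets the schemes pass the check.

Call a type *allowed* if all its profiles are. Once the check is passed, every family of allowed types that includes $M$ meets the schemes. To see this, take a tuple of its types, and put into $Z$ one separating formula for each non-inclusion between them. An outcome satisfied by their $Z$-profiles is then satisfied by the types themselves.

A union of systems is a system. So it remains to check that each member of $M$, and some type omitting $\varphi$, belongs to a system of allowed types. An allowed type $\Gamma$ does so exactly when, for each $A\to B\in\Sigma\setminus\Gamma$ with $A\notin\Gamma$, some strictly larger allowed type that contains $A$ but not $B$ does so. This recursion has depth at most $|\Sigma|+1$, so it runs in polynomial space. Savitch's theorem removes the guesses.

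*PSPACE-hardness.* If every scheme has an outcome $(J,0)$, every frame with a greatest point validates $L$. Adding a greatest point at which all variables are true does not change the truth of implicational formulas at the old points. So $L$ has the same implicational theorems as IL, and these are PSPACE-hard [22]. ∎

In particular, type inhabitation is coNP-complete for every calculus of [4] whose logic is a proper consistent extension of IL.

Finally, neither of the two classes of Section 6 can be recognized from an axiomatization.

**Theorem 7.3.** *Given $\varphi$, it is undecidable whether $\mathrm{IL}+\varphi$ is the logic of a network. It is also undecidable whether it is the logic of an oblivious network, that is, whether it has a cut-free structural hypersequent calculus.*

*Proof.* Let
$$\beta=\neg(p\wedge q)\vee\neg(\neg p\wedge q)\vee\neg(p\wedge\neg q)\vee\neg(\neg p\wedge\neg q).$$
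Chagrov proved that it is undecidable, given $\psi$, whether $\beta\in\mathrm{IL}+\psi$ ([8]; see [23, Section 4]). Since $\beta\in\mathcal P_3$, the logic $\mathrm{IL}+\beta$ has both properties in the statement.

Suppose that one of the properties were decidable. Given $\psi$, rename its variables apart from $p$ and $q$, and put $L=\mathrm{IL}+(\psi\vee\beta)$. It is standard [9] that $L=(\mathrm{IL}+\psi)\cap(\mathrm{IL}+\beta)$.

If $L$ lacks the property, then $L\ne\mathrm{IL}+\beta$, and so $\beta\notin\mathrm{IL}+\psi$.

If $L$ has the property, it is the logic of its finite frames by Theorems 6.8 and 2.3. Searching in parallel for a proof and for a finite countermodel then decides whether $\beta\in L$. This is equivalent to $\beta\in\mathrm{IL}+\psi$.

In both cases we have decided Chagrov's problem, which is impossible. ∎
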